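\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CB}{\mathcal C_{\mathrm B}}
\newcommand{\RC}{\mathcal R_C}
\newcommand{\YC}{\mathcal Y_C}
\newcommand{\torp}{\mathrm{torp}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Spaces of metrics and surgery without deformability]{On spaces of riemannian metrics and surgery without deformability}
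\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a parametrized Gromov--Lawson theorem for every curvature condition that is surgery stable in the sense of Hoelzel. This removes the deformability hypothesis from a theorem of Korda\ss. More generally, Hoelzel's inner cone may be replaced by a horn whose opening tends to zero, subject to the divergence of an integral. For convex conditions in dimension three, this divergence is also necessary for the construction to be possible locally.

As an application, we obtain bordism invariance for the space of metrics of positive $\Gamma_2$-curvature.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which pointwise curvature conditions allow a whole family of metrics to be brought into a standard form around a submanifold.

By a \emph{curvature condition} we mean a non-empty, open, $\mathrm O(n)$-invariant set $C$ in the space $\CB(\E^n)$ of algebraic curvature operators with the Bianchi identity. We write $\RC(M)$ for the space of metrics on $M^n$ whose curvature lies in $C$. For $3\le c\le n$ let $S_c$ be the curvature operator of $\E^{n-c+1}\times\mathbb S^{c-1}$. Extending \cite{GL80,SY79}, Hoelzel \cite{Hoe16} showed that the existence of such metrics survives surgeries of codimension at least $c$ if $C$ satisfies an \emph{inner cone condition} with respect to $S_c$.

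We work with a weaker assumption, the \emph{inner horn condition in codimension $c$}. It asks that, for $R\in C$, a ball of radius $\lambda\rho(\lambda)$ around $R+\lambda S_c$ lies in $C$. For a cone, $\rho$ is constant. Here it may tend to zero, provided that $\int^\infty\rho(\lambda)\,d\lambda/\lambda=\infty$ and that a mild lower bound holds (Definition~\ref{dfn:horn}).

Let $N^k$ be a closed submanifold of $M^n$, with arbitrary normal bundle. Let $\RC^{\torp}(M)$ be the space of metrics in $\RC(M)$ that agree on a fixed tube around $N$ with a thin torpedo connection metric (\S\ref{sec:torpedo}).

\begin{mthm}[parametrized Gromov--Lawson construction]\label{thm:A}
Suppose that $C$ satisfies an inner horn condition in codimension $c$, for example Hoelzel's inner cone condition with respect to $S_c$. If $n-k\ge c$, then
\[ \RC^{\torp}(M)\hookrightarrow\RC(M) \]
is a weak homotopy equivalence. The same holds for metrics that are invariant under a compact Lie group, and for metrics that are prescribed on a closed set away from the tube.
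\end{mthm}

For positive scalar curvature and trivial normal bundles this is due to Chernysh \cite{Che04} and Walsh \cite{Wal13}; see also Ebert--Frenck \cite{EF21}. The closest earlier result is \cite[Theorem 3.1]{Kor18}, which is used in \cite{FK20,EW20} and is, to our knowledge, the most general one so far. There Korda\ss{} assumes the inner cone condition and, in addition, that $C$ is \emph{deformable}:
\[ 0\notin C,\qquad \lambda S_q\in C,\qquad C+\lambda L_q\subset C\qquad\text{for all }\lambda>0,\ q\ge c, \]
where $L_q$ is the radial curvature operator defined in \S\ref{sec:horn}. Theorem~\ref{thm:A} needs none of these three requirements. In particular, it applies to every open convex invariant cone containing $S_c$. This is the family version of Hoelzel's theorem that Botvinnik and Labbi asked for in \cite[\S5.1]{BL14}. For convex cones the hypothesis is optimal: if $S_c\notin C$, then the product of a flat torus with a $c$-dimensional torpedo violates $C$. Parametrized gluing along hypersurfaces, a different operation, was recently treated for curvature cones by Frerichs \cite{Fre26}.

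For ordinary surgeries we deduce the following.

\begin{mthm}\label{thm:B}
Suppose that $C$ satisfies an inner horn condition in codimension $c$. Let $M_1$ arise from a closed manifold $M_0$ by surgery on a $k$-sphere with $n-k\ge c$. If $\RC(M_0)$ is non-empty, so is $\RC(M_1)$. If also $k\ge c-1$, then $\RC(M_0)\simeq\RC(M_1)$.
\end{mthm}

Already the first assertion goes beyond \cite{Hoe16}. For instance, the pinching condition of Hamilton--Ivey type
\begin{equation}\label{eq:HI}
\scal>1,\qquad R>-\phi(\scal),\qquad\phi\text{ concave, }\ \phi(s)\sim s/(\log s)^{\gamma},
\end{equation}
contains no inner cone when $\gamma>0$, but it contains an inner horn in codimension $3$ when $\gamma\le1$. The threshold $\gamma=1$ is sharp. In dimension three we can characterize all convex conditions for which the construction works.

\begin{mthm}\label{thm:C}
Let $C\subset\CB(\E^3)$ be a convex curvature condition that contains $\lambda S_3$ for all large $\lambda$. Let $w(\lambda)$ be the distance from $\lambda S_3$ to the complement of $C$. The following are equivalent.
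\begin{enumerate}[label=(\roman*)]
\item $\int_1^\infty w(\lambda)\lambda^{-2}\,d\lambda=\infty$.
\item $C$ satisfies an inner horn condition in codimension $3$.
\item The conclusion of Theorem~\ref{thm:A} holds, including its version for metrics prescribed on a closed set.
\item Every metric satisfying $C$ on a closed $3$-manifold can be changed, inside any given neighbourhood of any point, into a metric that satisfies $C$ and contains a torpedo around that point.
\end{enumerate}
\end{mthm}

For $n\ge4$ we prove the sharpness of the integral condition only in the presence of rotational symmetry (Remark~\ref{rem:sym}). We also do not decide whether it is necessary when the metric may be changed on all of $M$.

Let $\mathrm{BO}\langle c\rangle$ be the $(c-1)$-connected cover of $\mathrm{BO}$. As in \cite{Wal13,Kor18}, surgery invariance yields bordism invariance.

\begin{mthm}\label{thm:D}
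Suppose that $C$ satisfies an inner horn condition in codimension $c$ and that $n\ge2c-1$. If two closed $(c-2)$-connected $n$-manifolds are $\mathrm{BO}\langle c\rangle$-bordant, then their spaces of metrics satisfying $C$ are homotopy equivalent.
\end{mthm}

A familiar condition to which \cite{Kor18} does not apply is \emph{positive $\Gamma_2$-curvature}: the first two elementary symmetric functions of the Schouten tensor are positive. It is stable under surgeries of codimension at least $5$ \cite{BL14}, but it is not deformable for $n\ge6$ (Example~\ref{ex:gamma}).

\begin{mcor}\label{cor:E}
For closed $3$-connected string manifolds $M$ of dimension at least $9$, the homotopy type of $\mathcal R_{\Gamma_2}(M)$ depends only on the string bordism class. In dimension $11$ it is always that of $\mathcal R_{\Gamma_2}(S^{11})$. Moreover, $\mathcal R_{\Gamma_2}(\mathbb OP^2)\simeq\mathcal R_{\Gamma_2}(S^{16})$.
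\end{mcor}

The proofs in \cite{Che04,Kor18} include a retraction of the space of rotationally symmetric metrics onto the torpedo. This uses the freedom to add large radial curvature. We instead keep the radial curvature below that of the distance spheres, up to small errors, and we replace the retraction by a formal argument about necks. From earlier work we take the graph deformation \cite{GL80,Che04}, the curvature computation and averaging argument of \cite{Hoe16}, Gajer's lemma \cite{Gaj87}, the adjustment of tubular neighbourhoods \cite{EF21}, and the use of gluing maps \cite{ERW19}. The proof of Theorem~\ref{thm:C} uses inverse mean curvature flow \cite{HI01} in a manner related to Huisken--Koerber \cite{HK23}.

\section{Preliminaries}

\subsection{Inner horn conditions}\label{sec:horn}

We give $\CB=\CB(\E^n)$ the operator norm. The unit sphere has curvature operator $I=\id$. Fix $3\le q\le n$ and orthonormal vectors $e_0,\dots,e_{q-1}$, and let $V=\langle e_1,\dots,e_{q-1}\rangle$. Let $S=S_q$ and $L=L_q$ be the orthogonal projections onto $\bigwedge^2V$ and $e_0\wedge V$. Put
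\[ p=1\ \text{ if }q<n,\qquad p=2\ \text{ if }q=n,\qquad b=\frac{q-1}{q-2}. \]

\begin{dfn}\label{dfn:horn}
A \emph{gauge} is a continuous non-increasing function $\rho\colon[0,\infty)\to(0,1]$ with
\[ \int_1^\infty\rho(\lambda)\,\frac{d\lambda}{\lambda}=\infty\qquad\text{and}\qquad\lim_{\lambda\to\infty}\lambda^{p/2}\rho(\lambda)=\infty. \]
A curvature condition $C$ satisfies an \emph{inner horn condition in codimension $q$} if for every compact $K\subset C$ there is a gauge $\rho$ such that
\[ R+\lambda S+E\in C\qquad\text{for all }R\in K,\ \lambda\ge0,\ E\in\CB\text{ with }|E|\le\lambda\rho(\lambda). \]
\end{dfn}

Hoelzel's inner cone condition provides, for each $R\in C$, an open convex invariant cone whose translate by $R$ lies in $C$ and which contains a ball around $S$ of a radius depending continuously on $R$. It therefore implies the inner horn condition with constant gauges. Every open convex invariant cone containing $S$ is an example.

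\begin{lem}\label{lem:absorb}
Let $C$ satisfy an inner horn condition in codimension $q$, let $K\subset C$ be compact and non-empty, and let $A>0$. There are $\eps,\Lambda>0$ and a gauge $\rho$ such that, for $0\le\mu\le b\lambda$, we have $R+\lambda S+\mu L+E\in C$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $R\in K$ and $|E|\le\eps+\lambda\rho(\lambda)$;
\item $R\in\CB$, $|R|\le A$, $\lambda\ge\Lambda$ and $|E|\le\frac12\lambda\rho(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
By invariance, adding a non-negative multiple of any conjugate of $S$ preserves $C$. For $1\le i\le q-1$ let $S^{(i)}$ be the conjugate obtained by replacing $e_i$ with $e_0$ in $V$. Then $\sum_iS^{(i)}=(q-3)S+(q-2)L$, so
\[ \lambda S+\mu L=\Big(\lambda-\frac{q-3}{q-2}\mu\Big)S+\frac{\mu}{q-2}\sum_iS^{(i)}. \]
The coefficient of $S$ is at least $\vartheta\lambda$, where $\vartheta=(q-2)^{-2}$. Choose $\eps$ so that the closed $\eps$-neighbourhood of $K$ lies in $C$, and let $\rho_0$ be a gauge for this neighbourhood. Then (a) holds for $\rho=\vartheta\rho_0$, because $\lambda\rho(\lambda)\le\vartheta\lambda\rho_0(\vartheta\lambda)$. For (b), fix $R_0\in K$, choose $\Lambda$ with $\frac12\lambda\rho(\lambda)\ge A+|R_0|$ for $\lambda\ge\Lambda$, and apply (a) to $R_0$.
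\end{proof}

For $q<n$ the operator $S_q+L_q$ is conjugate to $S_{q+1}$. So the inner horn condition in codimension $q$ implies the one in every larger codimension.

\begin{lem}\label{lem:convex}
Let $C$ be convex and let $w(\lambda)$ be the distance from $\lambda S$ to $\CB\setminus C$. Suppose that $\int_1^\infty w(\lambda)\lambda^{-2}d\lambda=\infty$ and, if $q<n$, that $w(\lambda)/\sqrt\lambda\to\infty$. Then $C$ satisfies an inner horn condition in codimension $q$.
\end{lem}

\begin{proof}
We may assume $C\ne\CB$. On some interval $[\lambda_0,\infty)$ the function $w$ is positive and concave, hence non-decreasing. It is unbounded because the integral diverges. Given a compact $K\subset C$, choose $\theta\in(0,1)$ with $R':=(R-\theta\lambda_0S)/(1-\theta)\in C$ for all $R\in K$. Then
\[ R+\lambda S+E=(1-\theta)R'+\theta\big((\lambda_0+\lambda/\theta)S+E/\theta\big) \]
lies in $C$ whenever $|E|<\theta w(\lambda_0+\lambda)$. Take $\rho(\lambda)=\min\{1,\theta w(\lambda_0+\lambda)/2\lambda\}$, which is non-increasing by concavity.
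\end{proof}

\begin{ex}\label{ex:phi}
Let $\phi\colon[1,\infty)\to(0,\infty)$ be concave and increasing with $\phi(s)/s\to0$. Then
\[ C_\phi=\{R\mid\scal R>1,\ R+\phi(\scal R)I>0\} \]
is a convex curvature condition, and $\phi(\lambda)\le w(\lambda)\le\phi(n^2\lambda)$ for large $\lambda$. An inner cone would force $w$ to grow linearly, so there is none. Lemma~\ref{lem:convex} applies to \eqref{eq:HI} for $0<\gamma\le1$, while the integral converges for $\gamma>1$.
\end{ex}

\begin{ex}\label{ex:gamma}
Positive $\Gamma_2$-curvature is the open convex cone
\[ \scal>0,\qquad n\scal^2>4(n-1)|\Ric|^2, \]
where $|\Ric|^2$ is the sum of the squared eigenvalues. For $n\ge5$ it contains $S_5$, which has $\scal=12$ and $|\Ric|^2=36$. For $L_q$ we have $\scal=2(q-1)$ and $|\Ric|^2=q(q-1)$, so $L_q$ lies in the closure of the cone only if $q=n$. Hence $C+\lambda L_5\subset C$ fails for large $\lambda$ if $n\ge6$.
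\end{ex}

\subsection{Paths of metrics}

Let $Y^{n-1}$ be closed and let $g=dr^2+g_r$ be a metric on $J\times Y$, where $J$ is an interval. Let $\Pi$ be the shape operator of the slices, so that $g_r(\Pi\,\cdot,\cdot)=\frac12\partial_rg_r$. Write the curvature operator $R$ of $g$ in blocks $R_1,R_2,R_3$ with respect to $\bigwedge^2TY\oplus(\partial_r\wedge TY)$.

For a smooth function $f$ with values in $J$, the slices of $dt^2+g_{f(t)}$ have shape operator $f'\Pi$. Identify $\partial_t$ with $\partial_r$. By the Gauss, Codazzi and Riccati equations, the curvature operator of this metric is
\begin{equation}\label{eq:block}
R^f=\begin{pmatrix}R_1+(1-f'^2)\bigwedge^2\Pi&f'R_2\\ f'R_2^*&f'^2R_3-f''\Pi\end{pmatrix},
\end{equation}
where $R$ and $\Pi$ are evaluated at $r=f(t)$; compare \cite[Proposition 2.5]{Hoe16}. Let $\hat\Pi$ be the operator $\partial_r\wedge X\mapsto\partial_r\wedge\Pi X$, extended by zero. If $0\le f'\le1$, then $1-f'\le1-f'^2$, and hence
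\begin{equation}\label{eq:curv}
R^f=R+(1-f'^2)\textstyle\bigwedge^2\Pi-f''\hat\Pi+E,\qquad|E|\le2(1-f'^2)|R|.
\end{equation}

Let $\YC$ be the set of metrics $y$ on $Y$ for which $dt^2+y$ satisfies $C$.

\begin{lem}[Gajer \cite{Gaj87}]\label{lem:gajer}
For a compact family of smooth paths $\gamma\colon J\to\YC$ on a compact interval, there is $s_0>0$ such that all metrics $s^{-2}dr^2+\gamma(r)$ with $0<s\le s_0$ satisfy $C$.
\end{lem}

\begin{proof}
By \eqref{eq:block} with $f(t)=st$, their curvature differs from that of the cylinders $dt^2+\gamma(r)$ by $O(s)$, uniformly. The latter curvature operators form a compact subset of $C$.
\end{proof}

\begin{dfn}
A metric $\varphi(r)^2dr^2+y_r$ on $J\times Y$ is \emph{stretchable} if $y_r\in\YC$ for all $r$ and $s^{-2}\varphi^2dr^2+y_r$ satisfies $C$ for all $s\in(0,1]$.
\end{dfn}

\subsection{Metrics near a submanifold}

Let $N\subset M^n$ be a closed submanifold of codimension $q$. Fix a bundle metric on $\nu N$ and a tubular map, and use the latter to regard $\nu N$ as an open subset of $M$. Let $r$ be the fibre norm, $D(a)=\{r\le a\}$, and $Y$ the unit sphere bundle, so that $\nu N\setminus N=(0,\infty)\times Y$.

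A metric $g$ on $D(r_0)$ is \emph{adjusted} if it has the form $dr^2+g_r$ away from $N$. In that case $TN\perp\nu N$ along $N$ and the tubular map is the normal exponential map. Convex combinations of adjusted metrics are adjusted. For a smooth function $\alpha\colon(0,r_0]\to[0,1]$ we put
\[ \lambda_\alpha=\frac{\alpha}{r^2},\qquad\mu_\alpha=\frac{\alpha'}{2r},\qquad\text{and}\qquad g^\alpha=\frac{dr^2}{1-\alpha}+g_r\quad\text{if }\alpha<1. \]
This is the metric on a Gromov--Lawson graph whose angle has squared sine $\alpha$. If $\alpha=\kappa r^2$ near $0$, then $g^\alpha=g+\kappa(1-\kappa r^2)^{-1}(r\,dr)^2$ is smooth along $N$.

\begin{lem}\label{lem:tube}
Let $\mathcal G$ be a compact family of adjusted metrics on $D(r_0)$, with $r_0\le1$. There is $A>0$ with the following property. At every point of $D(r_0)\setminus N$, the curvature operator $R$ of $g\in\mathcal G$ satisfies $|R|\le A$, and in a suitable orthonormal frame that of $g^\alpha$ is
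\[ R+\lambda_\alpha S+\mu_\alpha L+E,\qquad|E|\le Ar^p(\lambda_\alpha+|\mu_\alpha|). \]
For $\alpha\equiv1$ the same formula describes the cylinder $dt^2+g_r$.
\end{lem}

\begin{proof}
The Hessian of $r^2/2$ is a smooth tensor on $D(r_0)$. It fixes $\partial_r$ and restricts to $r\Pi$ on $TY$. Along $N$ it is the orthogonal projection onto $\nu N$. Hence $r\Pi$ has $q-1$ eigenvalues $1+O(r)$ and $n-q$ eigenvalues $O(r)$. If $q=n$, we are in normal coordinates and the error is $O(r^2)$. Thus $|r\Pi-P|=O(r^p)$, uniformly in $\mathcal G$, where $P$ is an orthogonal projection of rank $q-1$.

Choose a frame with $e_0=\partial_r$ and $V=\operatorname{im}P$. Now apply \eqref{eq:curv} with $f'=\sqrt{1-\alpha(f)}$, so that $f''=-\alpha'/2$, or with $f$ constant.
\end{proof}

\subsection{Torpedo metrics}\label{sec:torpedo}

Let $C$ satisfy an inner horn condition in codimension $q$. A \emph{torpedo function} is a smooth odd function $\beta$ that is concave on $[0,\infty)$, has $\beta'(0)=1$ and $\beta'''(0)<0$, and equals $1$ for large arguments. Unless $C+\lambda L\subset C$ for all $\lambda\ge0$, we also require
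\begin{equation}\label{eq:torp}
-\beta\beta''\le b\,(1-\beta'^2).
\end{equation}
So there is no such restriction for deformable conditions.

Torpedo functions with \eqref{eq:torp} exist. Let $\theta$ be smooth and concave, with $\theta(t)=t$ near $0$ and $\theta=\pi/2$ for large $t$, and put $\beta(t)=\int_0^t\cos\theta$. Then $\theta'\beta\le\int_0^t\theta'\cos\theta=\sin\theta$, which gives $-\beta\beta''\le1-\beta'^2$. A rescaling normalizes the limit of $\beta$.

Fix a metric $g_N$ on $N$ and a metric connection $\omega$ on $\nu N$. Let
\[ h^{\torp}_\delta=g_N\oplus_\omega\big(dr^2+\delta^2\beta(r/\delta)^2g_{\mathbb S^{q-1}}\big) \]
be the connection metric: the horizontal spaces of $\omega$ carry $g_N$ and are orthogonal to the fibres, which carry the metric in brackets.

\begin{lem}\label{lem:torp}
For all small $\delta$, the metric $h^{\torp}_\delta$ satisfies $C$ and is stretchable on $\nu N\setminus N$.
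\end{lem}

\begin{proof}
Let $g$ be the connection metric with euclidean fibres on $D(1)$. For this metric $r\Pi$ is exactly the projection onto the vertical tangent space of $Y$. The metrics to be checked are $dt^2+g_{f(t)}$ with $f(t)=\delta\beta(st/\delta)$ for $0<s\le1$, or with $f$ a constant in $(0,\delta]$. By \eqref{eq:curv} their curvature is $R'+\lambda S+\mu L$, where $|R'|\le3\max|R|$ and
\[ \lambda=\frac{1-f'^2}{f^2}\ge\delta^{-2}\inf_{(0,\infty)}\frac{1-\beta'^2}{\beta^2},\qquad\mu=-\frac{f''}{f}\ge0. \]
The infimum is positive. By passing to a limit, the curvature of $h^{\torp}_\delta$ has the same form along $N$. If \eqref{eq:torp} holds, then $\mu\le b\lambda$ and Lemma~\ref{lem:absorb}(b) applies. Otherwise we apply that lemma with $\mu=0$ and then add $\mu L$.
\end{proof}

As in \cite[\S2.4]{Kor18}, we fix any $\delta$ such that $h^{\torp}_{\delta'}$ satisfies $C$ for all $\delta'\le\delta$. We also fix $a$ such that $\beta(r/\delta)=1$ near $r=a$. Then $\RC^{\torp}(M)$ consists of the metrics in $\RC(M)$ that equal $h^{\torp}_\delta$ on $D(a)$.

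\section{Main results}

\subsection{Main technical result}

Let $M$ be a manifold without boundary, not necessarily compact, and let $D=D(a)$ be a tube around $N$. We allow two further data. The first is an action of a compact Lie group on $M$ that preserves $N$, the bundle metric and the tubular map. All metrics and connections are then understood to be invariant. The second is a closed invariant set $Z\subset M\setminus D$ on which the metric is prescribed.

Accordingly, $\RC(M)$ denotes the space of complete invariant metrics that satisfy $C$ and have the prescribed values on $Z$, with the compact-open $C^\infty$-topology. Every construction below uses only the given metrics and functions of $r$, and is supported in an arbitrarily small neighbourhood of $D$. It therefore respects both data.

\begin{dfn}
A \emph{cap} is a metric $h$ on $D$ that satisfies $C$ and equals $dr^2+y$ near $\partial D$, for some metric $y$ on $Y$. An \emph{isotopy of caps} is a smooth path of caps that have this form on a common collar; $y$ may vary. A cap is \emph{stretchable} if it is adjusted and is stretchable on $D\setminus N$. A cap \emph{has a neck at $a_1<a$} if, on a neighbourhood of $[a_1,a]\times Y$, it is a stretchable metric $\varphi^2dr^2+y_r$ with $y_r$ constant near $r=a_1$.
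\end{dfn}

For a metric $h$ on a tube, let $\RC(M;h)\subset\RC(M)$ be the subspace of metrics extending $h$.

\begin{thm}\label{thm:main}
Let $C$ satisfy an inner horn condition in codimension $q=\operatorname{codim}N$. Let $h$ be a cap that is isotopic to a stretchable cap. Then $\RC(M;h)\hookrightarrow\RC(M)$ is a weak homotopy equivalence.
\end{thm}

Shrinking $\delta$ is an isotopy of caps, so Theorem~\ref{thm:A} follows from this and Lemma~\ref{lem:torp}.

\begin{rem}
No rotational symmetry is asked of $h$. For example, by \eqref{eq:block} the scalar curvature of $s^{-2}dr^2+h_r$ is $s^2\scal_h+(1-s^2)\scal_{h_r}$. So for positive scalar curvature the theorem applies to every adjusted cap whose slices $h_r$ have positive scalar curvature.
\end{rem}

We derive Theorem~\ref{thm:main} from two propositions, which are proved in \S\ref{sec:deform} and \S\ref{sec:necks}.

\begin{prop}\label{prop:deform}
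Let $C$ be as in Theorem~\ref{thm:main}, let $h$ be a stretchable cap, and let $\{g_\xi\}$ be a compact family in $\RC(M)$. There are a homotopy $g_\xi(u)$, $u\in[0,1]$, in $\RC(M)$ that starts at $g_\xi$ and is constant outside $D$, a path of caps $h(u)$ that starts at $h$ and is constant near $\partial D$, and a radius $a_1<a$, such that
\begin{enumerate}[label=(\roman*)]
\item $g_\xi(1)=h(1)$ on $D(a_1)$ for all $\xi$;
\item if $g_\xi|_D=h$, then $g_\xi(u)|_D=h(u)$ for all $u$;
\item $h(1)$ has a neck at $a_1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:neck}
If a cap $h$ has a neck at $a_1$, then $\RC(M;h)\hookrightarrow\RC(M;h|_{D(a_1)})$ is a homotopy equivalence.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $h$ be stretchable. For $m\ge0$ consider a map
\[ g\colon(D^m,S^{m-1})\to(\RC(M),\RC(M;h)). \]
We must deform it into $\RC(M;h)$ relative to $S^{m-1}$. Proposition~\ref{prop:deform} deforms $g$ to a map of pairs into $\big(\RC(M;h(1)|_{D(a_1)}),\RC(M;h(1))\big)$. By Proposition~\ref{prop:neck}, this map can be deformed into $\RC(M;h(1))$ relative to $S^{m-1}$. Finally we run through the caps $h(1-u)$ on $D$, leaving the metrics outside $D$ unchanged, and arrive in $\RC(M;h)$.

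On $S^{m-1}$ the total homotopy consists of a homotopy, a constant one, and the reverse of the first. It can therefore be contracted to the constant homotopy with its ends fixed. The homotopy extension property now gives a deformation relative to $S^{m-1}$.

In general, let $h(u)$ be an isotopy from $h$ to a stretchable cap, with $h(u)=dr^2+y(u)$ near $[a_1,a]\times Y$. Choose $a_1<a_2<a_3<a$ and a cutoff function $\chi$ that is $1$ for $r\le a_2$ and $0$ for $r\ge a_3$. Choose $\varphi\ge1$ equal to $1$ outside a compact subset of $(a_1,a)$, and equal to a large constant on $[a_2,a_3]$. Put
\begin{equation}\label{eq:collar}
\tilde h(u)=h(u)\ \text{ on }D(a_1),\qquad\tilde h(u)=\varphi^2dr^2+y(u\chi(r))\ \text{ on }[a_1,a]\times Y.
\end{equation}
By Lemma~\ref{lem:gajer} these are caps with a neck at $a_1$. Deforming $\varphi$ linearly to $1$ joins $\tilde h(0)$ to $h$. Thus $h$ and $\tilde h(1)$ are joined by a path of caps that is constant near $\partial D$. Exchanging them on $D$ is a homeomorphism $\RC(M;h)\to\RC(M;\tilde h(1))$ that commutes with the inclusions into $\RC(M)$ up to homotopy. Both maps in
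\[ \RC(M;\tilde h(1))\hookrightarrow\RC(M;h(1)|_{D(a_1)})\hookrightarrow\RC(M) \]
are weak equivalences, by Proposition~\ref{prop:neck} and the first case.
\end{proof}

\subsection{Applications}

Here $M$ is closed and there are no further data. Then $\RC(M)$ is open in a Fr\'echet space and has the homotopy type of a CW complex \cite{Pal66}. So a chain of weak equivalences between two such spaces yields a homotopy equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $q=n-k$, and use torpedo functions satisfying \eqref{eq:torp}. By Theorem~\ref{thm:A}, if $\RC(M_0)\neq\emptyset$, it contains a metric equal to $g_{\mathbb S^k}+g^\delta_{\torp}$ on $S^k\times D^q$, where $g^\delta_{\torp}$ is the fibre metric of \S\ref{sec:torpedo} and $\delta$ is as small as we like. Fix a metric $g'$ on $D^{k+1}$ that is a cylinder over $\mathbb S^k$ near the boundary. By Lemma~\ref{lem:absorb}(b), $g'+\delta^2g_{\mathbb S^{q-1}}$ satisfies $C$ for small $\delta$. Gluing it in proves the first assertion.

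Now let $k+1\ge c$ as well. For small $\delta\le1$, the caps
\[ g_{\mathbb S^k}+g^\delta_{\torp}\ \text{ on }S^k\times D^q\subset M_0,\qquad g^\delta_{\torp}+g_{\mathbb S^{q-1}}\ \text{ on }D^{k+1}\times S^{q-1}\subset M_1 \]
are stretchable. Shrinking the unit sphere factor to radius $\delta$ adds to the curvature a non-negative multiple of a conjugate of $S_{k+1}$ or $S_q$. It is therefore an isotopy of caps. The resulting caps $h$ and $h'$ have the same boundary metric $\delta^2(g_{\mathbb S^k}+g_{\mathbb S^{q-1}})$. Hence $\RC(M_0;h)$ and $\RC(M_1;h')$ are homeomorphic, and Theorem~\ref{thm:main} applies to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Since $n+1\ge2c$, surgery in its interior makes a $\mathrm{BO}\langle c\rangle$-bordism $X$ from $M_0$ to $M_1$ $(c-1)$-connected. Then both pairs $(X,M_i)$ are $(c-1)$-connected. By handle cancellation \cite{Sma62}, $X$ is built on $M_0$ from handles of indices between $c$ and $n+1-c$. These correspond to surgeries on $k$-spheres with $c-1\le k\le n-c$, so Theorem~\ref{thm:B} applies to each.
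\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
The first two statements follow from Theorem~\ref{thm:D} with $c=5$, since $\mathrm{BO}\langle5\rangle=\mathrm{BString}$ and $\Omega^{\mathrm{String}}_{11}=0$ \cite{Gia71}.

For the last one we follow the idea used for $\mathbb HP^k$ in \cite{Kor18}. The Cayley plane is the union of a $16$-disc and a rank $8$ disc bundle over $S^8$, whose boundary is the Hopf fibration $S^{15}\to S^8$. Let $y_t$ be the unit sphere metric with the Hopf fibres scaled by $t\in(0,1]$. With the Hopf connection and base metric, the cap $h=h^{\torp}_\delta$ on the disc bundle has boundary metric $y_\delta$.

The Ricci eigenvalues of $y_t$ are $6t^{-2}+8t^2$ and $28-14t^2$, with multiplicities $7$ and $8$ \cite[9.70]{Bes87}. They are positive, so $|\Ric|^2\le\frac17\scal^2<\frac{16}{60}\scal^2$. Thus all $y_t$, and all their multiples, lie in $\YC$. Inserting a slow path into the collar, as in \eqref{eq:collar}, gives an isotopy from a torpedo on $D^{16}$ to a cap $h'$ with boundary metric $y_\delta$. The spaces $\RC(\mathbb OP^2;h)$ and $\RC(S^{16};h')$ are homeomorphic, and Theorem~\ref{thm:main} finishes the proof.
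\end{proof}

\section{Proof of Proposition~\ref{prop:deform}}\label{sec:deform}

The construction takes place in the interior of $D$. Once the constants have been chosen for the whole family, it depends only on $g_\xi|_D$. We therefore regard $h$ as one more member of the family and define $h(u)$ as its deformation. This gives property (ii).

\subsection{Adjusting the family}

This step is a version of \cite[Proposition 3.4]{EF21}. For a metric $g$ on $D$, let $P_g\colon\nu N\to(TN)^{\perp_g}$ be the $g$-orthogonal projection. Then $P_g(P_g^*P_g)^{-1/2}$ is an isometry, and we put
\[ \Psi_g=\exp^g\circ P_g(P_g^*P_g)^{-1/2}. \]
Near $N$ this is an embedding that fixes $N$. By the Gauss lemma, $\Psi_g^*g$ is adjusted. Moreover $\Psi_h=\id$.

Let $\Psi_{\xi,u}$ belong to the metric $(1-u)h+ug_\xi$. By compactness, the time-dependent vector fields $(\partial_u\Psi_{\xi,u})\circ\Psi_{\xi,u}^{-1}$ are defined on a common tube in the interior of $D$. Multiply them by a fixed cutoff function of $r$ that is supported in this tube and equals $1$ near $N$. The resulting flows $F_{\xi,u}$ agree with $\Psi_{\xi,u}$ on a smaller common tube, and they are the identity if $g_\xi|_D=h$.

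After the homotopy $F_{\xi,u}^*g_\xi$, we may thus assume that all $g_\xi$ are adjusted on some $D(r_0)$ with $r_0<\min\{1,a\}$.

\subsection{Choosing the profile}

Let $\mathcal G$ be the family of metrics $(1-u)g_\xi+uh$ on $D(r_0)$, for $u\in[0,1]$. Its members need not satisfy $C$. Let $A$ be given by Lemma~\ref{lem:tube}. Let $K\subset C$ be the compact set of curvature operators of the $g_\xi$ on $D(r_0)$, and take $\eps,\Lambda,\rho$ from Lemma~\ref{lem:absorb}. Since $\lambda^{p/2}\rho(\lambda)\to\infty$, we can decrease $r_0$ so that
\begin{equation}\label{eq:r0}
8Ar^p\le\rho(r^{-2})\qquad\text{for }0<r\le r_0.
\end{equation}
Let $\mathcal A$ be the set of smooth functions $\alpha\colon(0,r_0]\to[0,1]$ with
\[ -\tfrac12\rho(r^{-2})\lambda_\alpha-\tfrac\eps2\le\mu_\alpha\le\lambda_\alpha. \]
This set is convex and contains the constants $0$ and $1$.

\begin{lem}\label{lem:good}
Let $\alpha\in\mathcal A$ with $\alpha<1$.
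\begin{enumerate}[label=(\alph*)]
\item Each $g_\xi^\alpha$ satisfies $C$ on $D(r_0)\setminus N$.
\item For $g\in\mathcal G$, the metric $g^\alpha$ satisfies $C$ wherever $\lambda_\alpha\ge\Lambda$ and $\mu_\alpha\ge0$. Moreover, $g_r\in\YC$ if $r\le r_0$ and $r^{-2}\ge\Lambda$.
\end{enumerate}
If $\alpha=\kappa r^2$ near $0$, the statements about $g_\xi^\alpha$ and $g^\alpha$ also hold along $N$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_\alpha$ and $\mu=\mu_\alpha$. As $\lambda\le r^{-2}$, we have $\rho(r^{-2})\le\rho(\lambda)$. Also $|\mu|\le\lambda+\eps/2$. By \eqref{eq:r0}, the error in Lemma~\ref{lem:tube} is therefore at most $\frac14\lambda\rho(\lambda)+\eps/16$. If $\mu<0$, we add $\mu L$ to the error, which increases it by at most $\frac12\lambda\rho(\lambda)+\eps/2$. Now (a) follows from Lemma~\ref{lem:absorb}(a).

If $0\le\mu\le\lambda$, the error is at most $\frac14\lambda\rho(\lambda)$, and (b) follows from Lemma~\ref{lem:absorb}(b). For the cylinders take $\alpha\equiv1$. Along $N$ the curvature is the limit $R+\kappa(S+L)$, to which Lemma~\ref{lem:absorb} applies directly.
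\end{proof}

The next lemma is the only place where the divergence of the integral is needed.

\begin{lem}\label{lem:profile}
There are $r_1\in(0,r_0/8)$ and $\alpha_*\in\mathcal A$ such that
\begin{enumerate}[label=(\roman*)]
\item $\alpha_*=0$ near $r_0$, $\alpha_*=1$ on $[r_1,4r_1]$, and $\alpha_*=2r^2/r_1^2$ near $0$;
\item $\mu_{\alpha_*}\ge0$ and $\lambda_{\alpha_*}\ge2\Lambda$ on $(0,4r_1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be a non-increasing cutoff function with $\eta=1$ on $(0,r_0/2]$ and $\eta=0$ near $r_0$. Choose $\theta\in(0,1)$ with $\theta|\eta'|/2r\le\eps/2$. Since $\int_0^{r_0/2}\rho(r^{-2})\,dr/r=\infty$, there is a smooth function $v$ with compact support in $(0,r_0/2)$ such that
\[ 0\le v(r)\le\rho(r^{-2}),\qquad\int_0^{r_0}v(r)\,\frac{dr}{r}=\log\frac1\theta. \]
Put $\alpha_1(r)=\theta\,\eta(r)\exp\int_r^{r_0}v(x)\,dx/x$. On $[r_0/2,r_0]$ we have $-\eps/2\le\mu_{\alpha_1}\le0$, and on $(0,r_0/2]$ we have $\mu_{\alpha_1}=-\frac v2\lambda_{\alpha_1}$. So $\alpha_1\in\mathcal A$, and $\alpha_1=1$ for small $r$.

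Choose $r_1<r_0/8$ with $\alpha_1=1$ on $(0,4r_1]$ and $(4r_1)^{-2}\ge2\Lambda$. Let $\Theta$ be smooth and concave on $[0,\infty)$, with $\Theta(z)=2z$ near $0$ and $\Theta(z)=1$ for $z\ge1$. Define $\alpha_*=\Theta(r^2/r_1^2)$ for $r\le r_1$ and $\alpha_*=\alpha_1$ otherwise. Concavity gives $0\le z\Theta'(z)\le\Theta(z)$, and $\Theta(z)\ge z$ on $[0,1]$. That is, $0\le\mu_{\alpha_*}\le\lambda_{\alpha_*}$ and $\lambda_{\alpha_*}\ge r_1^{-2}$ on $(0,r_1]$.
\end{proof}

\subsection{The deformation}

Let $\chi$ be a cutoff function with $\chi=1$ for $r\le3r_1$ and $\chi=0$ for $r\ge4r_1$. Let $\sigma$ be a smooth non-decreasing function that is constant near $2r_1$ and is the identity outside a compact subset of $(r_1,3r_1)$. Put $\sigma_u(r)=(1-u)r+u\sigma(r)$ and
\[ \gamma_{\xi,u}(r)=(1-u\chi(r))\,(g_\xi)_{\sigma_u(r)}+u\chi(r)\,h_{\sigma_u(r)},\qquad u\in[0,1]. \]
For $r\in[r_1,4r_1]$ this is a slice of a member of $\mathcal G$ at a radius in $[r_1,4r_1]$. It lies in $\YC$ by Lemma~\ref{lem:good}(b). By Lemma~\ref{lem:gajer} there is $s_0\le\frac12$ such that
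\begin{equation}\label{eq:slow}
s^{-2}dr^2+\gamma_{\xi,u}(r)\ \text{ satisfies $C$ on }[r_1,4r_1]\times Y\text{ for all }\xi,\ u\text{ and }0<s\le s_0.
\end{equation}
Set $\alpha=(1-s_0^2)\alpha_*$, extended by zero for $r\ge r_0$.

The first part of the deformation is $g_\xi^{u\alpha}$, $u\in[0,1]$. It satisfies $C$ by Lemma~\ref{lem:good}(a), because $u\alpha\in\mathcal A$. The second part is given on $D(r_0)$ by
\[ \frac{dr^2}{1-\alpha(r)}+\gamma_{\xi,u}(r),\qquad u\in[0,1], \]
and starts at $g_\xi^\alpha$. We check it on three regions.
\begin{itemize}
\item For $r\ge4r_1$ it remains equal to $g_\xi^\alpha$.
\item For $r_1\le r\le4r_1$ we have $1-\alpha=s_0^2$, and \eqref{eq:slow} applies.
\item For $r\le r_1$ it equals $((1-u)g_\xi+uh)^\alpha$. This is smooth along $N$ and satisfies $C$ by Lemma~\ref{lem:good}(b), since $\lambda_\alpha\ge\Lambda$ and $\mu_\alpha\ge0$.
\end{itemize}

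At the end, all metrics agree on $D(3r_1)$ with
\[ h(1)=\frac{dr^2}{1-\alpha(r)}+h_{\sigma(r)}. \]
So (i) holds with $a_1=2r_1$.

It remains to prove (iii). The slices $h_{\sigma(r)}$ lie in $\YC$ and are constant near $a_1$. Let $s\in(0,1]$ and multiply the radial term of $h(1)$ by $s^{-2}$. On $[r_1,4r_1]\times Y$ the result satisfies $C$ by \eqref{eq:slow}. On $[4r_1,r_0]\times Y$ it is $h^{\tilde\alpha}$ with
\[ \tilde\alpha=(1-s^2)\cdot1+s^2\alpha\in\mathcal A, \]
so Lemma~\ref{lem:good}(a) applies. On $[r_0,a]\times Y$ it is $s^{-2}dr^2+h_r$, which satisfies $C$ because $h$ is stretchable. \qed

\section{Necks}\label{sec:necks}

We now prove Proposition~\ref{prop:neck}. Let $W$ be the complement of the interior of $D$, with collar coordinate $t=r-a$. Let $\hat W=\big((-\infty,0]\times Y\big)\cup W$. For $y\in\YC$ let $\mathcal X_y$ be the space of metrics in $\RC(\hat W)$ that equal $dt^2+y$ for $t\le0$. Let $\psi_\ell$ be the flow of a vector field $-\chi(t)\partial_t$, where $\chi=1$ for $t\le0$ and $\chi=0$ for $t$ beyond a small positive number. Thus $\psi_\ell$ translates $\{t\le0\}$ by $-\ell$, for $\ell\ge0$.

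Call a smooth path $\gamma\colon[-\ell,0]\to\YC$ \emph{admissible} if it is constant near both ends and $dt^2+\gamma(t)$ satisfies $C$. Extend it constantly to $(-\infty,0]$. For $g\in\mathcal X_{\gamma(0)}$ let $\gamma\cup g$ be the metric that is $dt^2+\gamma(t)$ for $t\le0$ and $g$ on $W$. Define
\[ \gl_\gamma\colon\mathcal X_{\gamma(0)}\to\mathcal X_{\gamma(-\ell)},\qquad g\mapsto\psi_\ell^*(\gamma\cup g). \]
These maps have the following properties.
\begin{enumerate}
\item A homotopy of admissible paths with fixed end points, possibly of varying length, induces a homotopy of the maps $\gl_\gamma$.
\item Concatenation of paths corresponds to composition, since $\psi_\ell$ is a flow.
\item For a constant path, $\gl_\gamma=\psi_\ell^*$, and letting $\ell$ decrease to $0$ shows $\gl_\gamma\simeq\id$.
\end{enumerate}

\begin{lem}\label{lem:invert}
If $\gamma^s(t)=\gamma(st)$ is admissible for all $s\in(0,1]$, then $\gl_\gamma$ is a homotopy equivalence.
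\end{lem}

\begin{proof}
The reversed path $\bar\gamma(t)=\gamma(-\ell-t)$ satisfies the same hypothesis. Since $\gamma$ is constant near its ends, the concatenation of $\gamma$ and $\bar\gamma$ can be written as $\gamma\circ f$, with $f\colon[-2\ell,0]\to[-\ell,0]$ smooth and zero near both ends. The paths $\gamma\circ(uf)$, $u\in[0,1]$, form a compact family of paths in $\YC$. By Lemma~\ref{lem:gajer} there is $s\le1$ for which all $(\gamma\circ(uf))^s$ are admissible. By (1)--(3),
\[ \gl_{\bar\gamma}\circ\gl_\gamma\simeq\gl_{\bar\gamma^s}\circ\gl_{\gamma^s}=\gl_{(\gamma\circ f)^s}\simeq\gl_{\mathrm{const}}\simeq\id. \]
The other composite is treated by exchanging $\gamma$ and $\bar\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neck}]
In terms of radial arc length, $h$ has the form $dt^2+\gamma(t)$ on $[a_1,a]\times Y\cong[-\ell,0]\times Y$, and $\gamma$ satisfies the hypothesis of Lemma~\ref{lem:invert}. Replacing $D$ by a half-cylinder identifies $\RC(M;h)$ with $\mathcal X_{\gamma(0)}$. Replacing $D(a_1)$ by a half-cylinder and then pulling back by $\psi_\ell$ identifies $\RC(M;h|_{D(a_1)})$ with $\mathcal X_{\gamma(-\ell)}$. Both replacements preserve smoothness, because $h$ is cylindrical on an inner collar of each tube. Under these homeomorphisms the inclusion becomes $\gl_\gamma$.
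\end{proof}

\section{Necessity of the integral condition}

In Theorem~\ref{thm:C}, the implication (i)$\Rightarrow$(ii) is Lemma~\ref{lem:convex}, and (ii)$\Rightarrow$(iii) is Theorem~\ref{thm:A}. For (iii)$\Rightarrow$(iv), prescribe the metric outside the given neighbourhood and take a tube inside it. A torpedo contains a ball with totally geodesic boundary. So (iv)$\Rightarrow$(i) is a consequence of the next result.

\begin{prop}\label{prop:obstruction}
Let $C$ be as in Theorem~\ref{thm:C} and suppose that $\int_1^\infty w(\lambda)\lambda^{-2}d\lambda<\infty$. Then some round metric on $S^3$ satisfies $C$, and for small $\eps>0$ the following holds. If $g$ satisfies $C$ and agrees with this round metric outside a ball $B_\eps$ of round radius $\eps$, then $B_\eps$ contains no smooth closed $3$-ball with $g$-minimal boundary.
\end{prop}

\subsection{Inverse mean curvature flow}

Consider a metric on $\R^3$ that is euclidean outside a compact set, and a bounded open $3$-ball $E_0$ with smooth boundary. By Huisken--Ilmanen \cite[Theorem 3.1]{HI01}, there is a proper, locally Lipschitz weak solution $u$ of inverse mean curvature flow with $E_0=\{u<0\}$. Put $E_t=\{u<t\}$ and $\Sigma_t=\partial E_t$. We use the following facts from \cite{HI01}; see also \cite[\S2]{HK23}.

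\begin{enumerate}[label=(F\arabic*)]
\item For $t>0$, $\Sigma_t$ is a connected closed surface of class $C^1\cap W^{2,2}$ enclosing $E_t$, and the Gauss--Bonnet formula holds for it. No bounded set containing $E_t$ has smaller perimeter, and $e^{-t}|\Sigma_t|$ is constant (\S1, Lemma 4.2, \S5).
\item If $F_\tau$, $\tau\ge0$, is a smooth solution that exhausts $\R^3$ and $E_t\subset F_0$, then $E_{t+\tau}\subset F_\tau$ (\S2).
\item There is a universal $c_0$ such that $|\nabla u(x)|\le c_0/\varrho$ for almost every $x$ whose $\varrho$-ball is disjoint from $E_0$ and isometric to a ball in a round hemisphere (a special case of Theorem 3.1).
\item With $\nu$ the unit normal, $H$ the mean curvature and $\mathring\Pi$ the trace-free shape operator (\S5),
\[ \int_{\Sigma_t}H^2\le\int_{\partial E_0}H^2-2\int_0^t\!\!\int_{\Sigma_\tau}\big(|\mathring\Pi|^2+\Ric(\nu,\nu)\big)\,d\tau. \]
Here $|\mathring\Pi|^2$ is the sum of the squared eigenvalues.
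\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:obstruction}}

Since $C$ is open and convex and contains $\lambda S$ for large $\lambda$, we have $C+\lambda S\subset C$ for $\lambda\ge0$. In dimension three, $I=S+L$, and every non-negative operator is a non-negative combination of conjugates of $S$. Hence $\kappa I\in C$ for some $\kappa>0$, the function $w$ is non-decreasing on $\R$, and
\begin{equation}\label{eq:width}
\lambda S-mL\in C,\ m>0\quad\Longrightarrow\quad m\le w(\lambda+m).
\end{equation}
Indeed, $(\lambda+m)S+E\ge(\lambda+m)S-mI=\lambda S-mL$ whenever $|E|\le m$. Moreover, $w(\lambda)/\lambda\le\int_\lambda^\infty w(x)x^{-2}dx\to0$.

Fix a rotationally symmetric metric on $\R^3$ that has constant curvature $\kappa$ on a ball $B_{r_*}$ around the origin, is euclidean outside a compact set, and has strictly mean convex distance spheres. Suppose that $g$ violates the proposition for some small $\eps$. Transplant $g|_{B_\eps}$ into $\R^3$ and let $E_0\subset B_\eps$ be the ball with minimal boundary. The resulting metric satisfies $C$ on $B_{r_*}$.

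\emph{A small leaf in the round region.} Let $t_0\ge0$ be the minimum of $u$ on $\partial B_{2\eps}$. The connected set $E_{t_0}$ contains $E_0$ and misses this sphere, so $E_{t_0}\subset B_{2\eps}$. By (F3) there is a universal $c_1$ such that $u<t_1:=t_0+c_1$ on $\partial B_{2\eps}$. The complement of $E_{t_1}$ is connected, so $B_{2\eps}\subset E_{t_1}$. Comparison with the flow of the distance spheres, using (F2), gives $E_{t_1}\subset B_{c_2\eps}$, where $c_2$ is independent of $\eps$ and $g$.

For small $\eps$, all $\Sigma_t$ with $t\le t_1$ therefore lie in $B_{r_*}$, and $\Sigma_{t_1}$ lies in the round region. By (F1), $|\Sigma_t|\le4\pi c_2^2\eps^2$ for $t\le t_1$. Regard the round sphere as a hypersurface in $\E^4$. Willmore's inequality, which extends to surfaces of class $C^1\cap W^{2,2}$ by approximation, gives
\begin{equation}\label{eq:willmore}
\int_{\Sigma_{t_1}}H^2\ge16\pi-4\kappa|\Sigma_{t_1}|\ge16\pi-16\pi\kappa c_2^2\eps^2.
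\end{equation}

\emph{An upper bound.} Fix $t\in(0,t_1]$ and put $\ell=8\pi/|\Sigma_t|$. For small $\eps$ we have $w(x)\le x/4$ for all $x\ge\ell/2$. Let $\lambda$, $-m$ and $X$ be the mean values over $\Sigma_t$ of the ambient sectional curvature $\sec(T\Sigma_t)$, of $\frac12\Ric(\nu,\nu)$, and of $|\mathring\Pi|^2$.

Average the curvature operator first over the isometries fixing $\nu$ and then over $\Sigma_t$. By convexity, $\lambda S-mL\in C$. Since $\det\Pi\ge-\frac12|\mathring\Pi|^2$ and $\chi(\Sigma_t)\le2$, the Gauss equation and the Gauss--Bonnet formula give $\lambda\le\ell/2+X/2$.

If $m>X/2$, then \eqref{eq:width} yields
\[ m\le w(\ell/2+2m)\le\ell/8+m/2. \]
So $m\le\ell/4$, and then $m\le w(\ell)$. Whether or not $m>X/2$, it follows that
\[ -2\int_{\Sigma_t}\big(|\mathring\Pi|^2+\Ric(\nu,\nu)\big)=|\Sigma_t|(4m-2X)\le32\pi\,\frac{w(\ell)}{\ell}. \]
By (F1) we have $dt=-d\ell/\ell$. As $\partial E_0$ is minimal, (F4) gives
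\[ \int_{\Sigma_{t_1}}H^2\le32\pi\int_{2/(c_2\eps)^2}^\infty\frac{w(\ell)}{\ell^2}\,d\ell. \]
The right-hand side tends to $0$ with $\eps$, which contradicts \eqref{eq:willmore}. \qed

\begin{rem}\label{rem:sym}
With rotational symmetry the same threshold appears in every dimension $n\ge3$. Let $C_\phi$ be as in Example~\ref{ex:phi}, with $\int_1^\infty\phi(s)s^{-2}ds<\infty$. Suppose that $dt^2+f(t)^2g_{\mathbb S^{n-1}}$ satisfies $C_\phi$, agrees with a fixed round metric outside $B_\eps$, and contains a torpedo in $B_\eps$.

Between the last zero of $f'$ in $B_\eps$ and $\partial B_\eps$, the function $f$ increases and $f\le\eps$. Wherever $f''>0$ we have $\scal\le n^2/f^2$, so $f''\le f\phi(n^2/f^2)$ on this interval. Multiplying by $2f'$ and integrating gives
\[ f'^2\le n^2\int_{n^2/\eps^2}^\infty\phi(s)s^{-2}\,ds\qquad\text{on }\partial B_\eps. \]
This is impossible for small $\eps$, since $f'$ is close to $1$ there. So the $\mathrm O(n)$-equivariant, relative form of Theorem~\ref{thm:A} fails for $C_\phi$, with $N$ a point.
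\end{rem}

\end{document}
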